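\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Frep}{\operatorname{Frep}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
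\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\br}[1]{\overline{#1}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Counting Moduli of Algebras Tensored with Quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite-dimensional bound quiver algebras $B$ over $k=\mb F_q$ such that, for every quiver $Q$, all GIT quotients of representations of $B\otimes kQ$ are polynomial-count. They are the algebras with no brick of dimension three. For these we give explicit formulas, which cover complexes of quiver representations of any length. For all other $B$ the point counts are universal in the sense of Mn\"ev. We also correct a theorem of Fei on one-point extensions, and settle the two conjectures in his paper.
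\end{abstract}

\maketitle

\section*{Introduction}

This note is about counting the points of moduli spaces of quiver representations with relations. The base field is $k=\mb F_q$. For an algebra $A$, a dimension vector $\alpha$ and a slope function $\mu$, let $\Mod_\alpha^\mu(A)$ be the GIT quotient of the variety of $\mu$-semistable representations. A variety is {\em polynomial-count} if its number of $\mb F_{q^r}$-points is a polynomial in $q^r$.

For a path algebra $kQ$, all these quotients are polynomial-count by the work of Reineke \cite{R1,R2}; see also \cite{MR}. Fei \cite{F1,F2} carried the Hall algebra method over to algebras with relations. The main theorem of \cite{F2} treats three classes: the one-point extensions $kQ[E]$, the tensor products $kA_2\otimes kQ$, and, for special $\alpha$ and $\mu$, the algebras $kA_2\otimes kQ[E]$. Its unconditional polynomiality statement is that all quotients of $kA_2\otimes kQ$ are polynomial-count. We find exactly which algebras can take the place of $kA_2$.

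A {\em brick} is a module whose only endomorphisms are scalars. We call a family of varieties {\em universal} if, up to one fixed nonzero factor, the point count of every variety over the prime field is a linear combination of their point counts, with coefficients rational in $q$ (Definition \ref{D:univ}).

\begin{theorem}\label{T:main}
Let $B$ be a finite-dimensional algebra given by a quiver with admissible relations.
\begin{enumerate}
\item If $B$ has no brick of dimension $3$, then for all $Q$, $\alpha$ and $\mu$ the variety $\Mod_\alpha^\mu(B\otimes kQ)$ is polynomial-count, and the polynomial is given by explicit formulas.
\item If $B$ has a brick of dimension $3$, then the projective varieties $\Mod_\alpha^\mu(B\otimes kQ)$, with $Q$ acyclic and $\mu$ coprime to $\alpha$, form a universal family. In particular, some of them are not polynomial-count.
\end{enumerate}
\end{theorem}

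Modules over $kA_2\otimes kQ$ are two-term complexes of representations of $Q$. Part (1) includes complexes of any length and periodic complexes of any period. Part (2) applies to the path algebra of every connected acyclic quiver other than $A_1$ and $A_2$.

Following \cite{F2}, an algebra is {\em F-polynomial-count} if all its varieties of flagged representations are polynomial-count. One step towards (1) is a proof of \cite[Conjecture 2.6]{F2}.

\begin{theorem}\label{T:F}
If $A$ is F-polynomial-count, then every $\Mod_\alpha^\mu(A)$ is polynomial-count, whether or not it is a geometric quotient.
\end{theorem}

The other two polynomiality statements of \cite[Theorem 0.3]{F2} assume that $E$ is {\em add-polynomial-count}, that is, all quiver Grassmannians of all $nE$ are polynomial-count. They need a correction, because \cite[Lemma 4.1]{F2} fails (Example \ref{ex:fail}). The Grassmannians have to be replaced by flag varieties.

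\begin{theorem}\label{T:ext}\
\begin{enumerate}
\item All $\Mod_\alpha^\mu(kQ[E])$ can be counted explicitly from varieties of flags in the representations $nE$. If $Q$ is acyclic and $E$ is rigid, they are all polynomial-count.
\item There are an acyclic $Q$ and an add-polynomial-count $E$ such that some geometric quotient $\Mod_\alpha^\mu(kQ[E])$ is not polynomial-count.
\item There are an acyclic $Q$ and a rigid $E$ such that some geometric quotient $\Mod_\alpha^\mu(kA_2\otimes kQ[E])$ is not polynomial-count.
\end{enumerate}
\end{theorem}

Part (2) contradicts \cite[Theorems 0.3(1) and 9.2]{F2} as stated, and part (3) disproves \cite[Conjecture 8.6]{F2}. Both are existence statements; we do not exhibit small examples. For rigid $E$, D\"onmez and Reineke \cite{DR} computed the motives of certain smooth moduli spaces of $kQ[E]$, under a condition on the dimension vector. Part (1) has no condition on $\alpha$ or $\mu$. The form of our universality statements, and the use of Vandermonde matrices to prove them, follow Belkale and Brosnan \cite{BB}.

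Here is the plan. Section \ref{S:prelim} fixes notation. In Section \ref{S:HN} we prove Theorem \ref{T:F}. In Section \ref{S:cx} we count flagged complexes, and in Section \ref{S:red} we reduce Theorem \ref{T:main}(1) to that count. In Section \ref{S:three} we show that counting representations with three flags is universal. In Section \ref{S:stab} we recover flags from stability conditions (Proposition \ref{P:marked}), which gives Theorem \ref{T:main}(2) in Section \ref{S:brick}. Finally, Section \ref{S:ext} proves Theorem \ref{T:ext}.

\section{Preliminary}\label{S:prelim}

\subsection{Quivers with Relations}
Algebras are given by finite quivers with relations, and modules are finite-dimensional right modules. An arrow $a$ goes from $ta$ to $ha$. The quiver $Q$ may have oriented cycles unless we say otherwise, and $\langle-,-\rangle$ is its additive Euler form. We write $\br M$ for the dimension vector of $M$, and $|\alpha|$ for the sum of the entries of $\alpha$.

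The letter $B$ always denotes the quotient of a path algebra $k\Gamma$ by an admissible ideal. Its simple modules are $S_b$, $b\in\Gamma_0$. We view a $B\otimes A$-module $M$ as a representation of $A$ in $B$-modules, with a $B$-module $M_v$ at each vertex $v$ of $A$.

A $B$-module $V$ is {\em pointed} at $b$ if $Ve_b$ is one-dimensional and generates $V$. Between two modules pointed at $b$, the Hom space has dimension at most one and every nonzero map is onto. So pointed modules are bricks. Their nonzero quotients are again pointed.

\subsection{Stability and GIT Quotients}
A slope function is $\mu=\sigma/\tau$, where $\sigma,\tau$ are integral weights and $\tau$ is positive. A module $M$ is semistable (resp.\ stable) if $\mu(L)\le\mu(M)$ (resp.\ $<$) for all proper nonzero submodules $L$. For a fixed $\alpha$ we may assume $\sigma(\alpha)=0$, and the condition becomes $\sigma(L)\le0$ (resp.\ $<0$). Semistability is unchanged by field extension.

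The semistable locus $\Rep_\alpha^\mu(A)\subset\Rep_\alpha(A)$ has a GIT quotient $\Mod_\alpha^\mu(A)$ by $\GL_\alpha$, which is projective if $A$ is finite-dimensional \cite{Ki,Se}. Its $\br k$-points are the classes of $\alpha$-dimensional direct sums of stable modules of slope $\mu(\alpha)$, compatibly with Frobenius. We say $\mu$ is {\em coprime} to $\alpha$ if $\mu(\gamma)\ne\mu(\alpha)$ for $0<\gamma<\alpha$. Then the quotient is geometric, and Lang's theorem gives
\begin{equation}\label{eq:coprime}
|\Mod_\alpha^\mu(A)|=(q-1)\,|\Rep_\alpha^\mu(A)|\,/\,|\GL_\alpha|.
\end{equation}

\subsection{Counting}
Every count is regarded as a function of a finite extension $K$ of $k$. Thus $|X|$ means $K\mapsto|X(K)|$, and in formulas $q$ stands for $|K|$. Put
$$\Lambda=\mb Q\big[q^{\pm1},\ (q^n-1)^{-1}\ (n\ge1)\big].$$
A variety counted by a rational function of $q$ is polynomial-count \cite[Proposition 6.1]{R2}. So $X$ is polynomial-count if and only if $|X|\in\Lambda$. Note that a Vandermonde matrix in distinct powers of $q$ is invertible over $\Lambda$.

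\begin{definition}\label{D:univ}
A family of counts, or of varieties, is {\em universal} if there is a variety $Y$ with $Y(k)\neq\emptyset$ such that the $\Lambda$-span of the counts contains $|Y||Z|$ for every scheme $Z$ of finite type over the prime field.
\end{definition}

A universal family does not lie in $\Lambda$. Indeed, if $Z$ is the spectrum of the quadratic extension of $k$, then $|Y||Z|$ vanishes exactly when $[K:k]$ is odd.

\section{HN-Filtration and GIT Quotients}\label{S:HN}

A {\em flag type} is a sequence $\ba=(\alpha_1,\dots,\alpha_s)$ of dimension vectors, possibly zero, with sum $\alpha$. Let $\Fl_\ba(M)$ be the variety of chains of submodules $0=M_0\subset\dots\subset M_s=M$ with $M_i/M_{i-1}$ of dimension $\alpha_i$. Let $\Frep_\ba(A)$ be the variety of pairs consisting of $M\in\Rep_\alpha(A)$ and such a chain. The algebra $A$ is F-polynomial-count if all $|\Frep_\ba(A)|$ lie in $\Lambda$. We denote by $P_\ba\subset\GL_\alpha$ the stabilizer of a flag of graded subspaces of type $\ba$. Its order is a unit of $\Lambda$.

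The Hall algebra of $A$ consists of the functions on isomorphism classes of modules, with product $(fg)(M)=\sum_{L\subset M}f(M/L)g(L)$. Let $[M]$, $\chi_\alpha$ and $\chi_\alpha^\mu$ be the characteristic functions of $M$, of the $\alpha$-dimensional modules, and of the semistable ones among them. Then $\chi_\ba:=\chi_{\alpha_s}\cdots\chi_{\alpha_1}$ is the function $M\mapsto|\Fl_\ba(M)|$. Let $\mc C(A)$ be the $\Lambda$-span of the $\chi_\ba$, taken over all $K$ at once. It is a graded algebra. We put $\int f=\sum_Mf(M)/|\Aut M|$ and
$$r_\ba(A):=\int\chi_\ba=|\Frep_\ba(A)|\,/\,|\GL_\alpha|.$$

The Harder--Narasimhan filtration gives the identity \cite{R1}, \cite[Lemma 2.3]{F2}
\begin{equation}\label{eq:HN}
\chi_\alpha=\sum\chi^\mu_{\alpha_s}\cdots\chi^\mu_{\alpha_1},
\end{equation}
summed over the decompositions of $\alpha$ into nonzero vectors with $\mu(\alpha_1)>\dots>\mu(\alpha_s)$. By induction, $\chi_\alpha^\mu\in\mc C(A)$.

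Fix a slope $\mu_0$. In the rest of this section, $\alpha$ and $\beta$ run over the nonzero vectors of slope $\mu_0$. Define $u_\alpha$ by
$$1+\sum u_\alpha=\Big(1+\sum\chi_\alpha^\mu\Big)^{-1}.$$
Let $a_\beta$ count the classes of absolutely stable modules of dimension $\beta$. For a count $f$, let $\psi_nf(K)$ be the value of $f$ at the extension of $K$ of degree $n$. The next lemma is due to Reineke and Mozgovoy--Reineke for quivers \cite{R2,MR}, and it is remarked in \cite[Section 10]{F2} that relations do not affect it. We recall the proof.

\begin{lemma}\label{L:Exp}
In commuting variables $x$, we have
\begin{align}
\log\Big(1+\sum_\alpha x^\alpha\int u_\alpha\Big)&=\sum_\beta\sum_{n\ge1}\frac{\psi_na_\beta}{n(1-q^n)}\,x^{n\beta},\label{eq:log1}\\
\log\Big(1+\sum_\alpha|\Mod_\alpha^\mu(A)|\,x^\alpha\Big)&=\sum_\beta\sum_{n\ge1}\frac{\psi_na_\beta}{n}\,x^{n\beta}.\label{eq:log2}
\end{align}
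\end{lemma}

\begin{proof}
The semistable modules of slope $\mu_0$ over $K$ form an abelian category. Its simple objects $S$ correspond to the Frobenius orbits of stable modules over $\br k$. An orbit of size $d$ in dimension $\beta$ gives $\br S=d\beta$ and $q_S:=|\End S|=q^d$. If there are $s_{\beta,d}$ such orbits, then $\psi_na_\beta=\sum_{d\mid n}d\,s_{\beta,d}$. The series inside the logarithm in \eqref{eq:log2} is $\prod_S(1-x^{\br S})^{-1}$, which proves \eqref{eq:log2}.

The value $u_\alpha(M)$ is the M\"obius number of the lattice of subobjects of $M$ in this category. It vanishes unless $M$ is semisimple there. For $M=\bigoplus m_SS$ the lattice is a product of subspace lattices, and the value is $\prod(-1)^{m_S}q_S^{\binom{m_S}2}$. Dividing by $|\Aut M|$ and using Euler's identity, the series inside the logarithm in \eqref{eq:log1} is
$$\prod_S\sum_{m\ge0}\frac{x^{m\br S}}{(1-q_S)\cdots(1-q_S^m)}=\prod_S\exp\sum_{l\ge1}\frac{x^{l\br S}}{l(1-q_S^l)}.$$
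Collecting the terms with $dl=n$ gives \eqref{eq:log1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:F}]
Expanding the inverse as a geometric series shows that $u_\alpha\in\mc C(A)$. So $\int u_\alpha\in\Lambda$. The ring $\Lambda$ is stable under each $\psi_n$. Hence \eqref{eq:log1} gives $a_\beta\in\Lambda$ by induction on $|\beta|$, and \eqref{eq:log2} gives $|\Mod_\alpha^\mu(A)|\in\Lambda$.
\end{proof}

Note that \eqref{eq:HN}, \eqref{eq:log1} and \eqref{eq:log2} compute $|\Mod^\mu_\alpha(A)|$ from the $r_\ba(A)$ for any $A$.

\section{Counting $\Frep$ of Complexes}\label{S:cx}

A flagged $B\otimes kQ$-module consists of a filtered $B$-module $X_v$ for each vertex of $Q$, and a filtration-preserving homomorphism for each arrow. There are no relations among these homomorphisms. So for any $B$,
\begin{equation}\label{eq:vertexwise}
r_\ba(B\otimes kQ)=\sum_{(X_v)}\frac{\prod_{a\in Q_1}|\Hom(X_{ta},X_{ha})|}{\prod_{v\in Q_0}|\Aut X_v|},
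\end{equation}
where $X_v$ runs over the classes of filtered $B$-modules of the type prescribed by $\ba$ at $v$.

We call $B$ an {\em algebra of complexes} if every component of $\Gamma$ is an oriented path or an oriented cycle, and the relations are all paths of length two. Write $b^+$ for the successor of $b$, when it exists. A $B$-module is then a $\Gamma_0$-graded space with an operator $d$ that sends degree $b$ to degree $b^+$ and satisfies $d^2=0$.

Fix the length $s$ of the filtrations. A {\em bar} is a triple $x=(b,i,j)$ with $b\in\Gamma_0$, $1\le i\le s$ and $0\le j\le i$, where $j=0$ if $b$ has no successor. It stands for the following filtered module. There is one generator $u$, of degree $b$, which enters the filtration at step $i$. If $j=0$ then $du=0$. Otherwise $du$ is a second basis vector, which enters at step $j$. The next lemma is the normal form of Barannikov \cite{Ba}.

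\begin{lemma}\label{L:bars}
Every filtered module over an algebra of complexes is a direct sum of bars, with unique multiplicities. For bars $x=(b,i,j)$ and $y=(b',i',j')$, the dimension of $\Hom(x,y)$ is
$$(x,y):=\one(b=b',\ i'\le i,\ j'\le j)+\one(b=b'^+,\ 1\le j'\le i),$$
where $\one(\cdot)$ is $1$ if the conditions hold and $0$ otherwise.
\end{lemma}

\begin{proof}
Let $X_\bullet$ be the filtration. Any two filtrations of a vector space have a common adapted basis. So we can choose a homogeneous basis of $\Img d$ adapted to both $dX_\bullet$ and $X_\bullet\cap\Img d$. Extend it to a homogeneous basis of $\Ker d$ adapted to $X_\bullet\cap\Ker d$. For each basis vector $w$ of $\Img d$, take the least $i$ with $w\in dX_i$, and a homogeneous $u\in X_i$ with $du=w$. By the exact sequences $0\to X_i\cap\Ker d\to X_i\to dX_i\to0$, all these vectors form a basis adapted to $X_\bullet$. This splits $X$ into bars.

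A map $x\to y$ is determined by the image $\lambda u'+\lambda'du'$ of the generator. The two terms of $(x,y)$ say when $\lambda$ and $\lambda'$ may be nonzero. In particular $\End x$ is local with residue field $K$, and uniqueness follows from Krull--Schmidt.
\end{proof}

Extend $(-,-)$ bilinearly to multiplicity functions $m$ on bars. The module with multiplicities $m$ has $q^{(m,m)}\prod_x\prod_{l=1}^{m(x)}(1-q^{-l})$ automorphisms. From \eqref{eq:vertexwise} we conclude:

\begin{theorem}\label{T:cx}
If $B$ is an algebra of complexes, then $B\otimes kQ$ is F-polynomial-count, and
$$r_\ba(B\otimes kQ)=\sum_{(m_v)}\frac{q^{\sum_{a}(m_{ta},m_{ha})-\sum_v(m_v,m_v)}}{\prod_{v,x}\prod_{l=1}^{m_v(x)}(1-q^{-l})}.$$
The sum is over the multiplicity functions $m_v$, $v\in Q_0$, such that for all $b$ and $1\le i\le s$,
$$\alpha_i(b,v)=\sum_jm_v(b,i,j)+\sum_{c^+=b}\ \sum_{l\ge i}m_v(c,l,i).$$
\end{theorem}

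\begin{example}
Take three-term complexes over the $n$-arrow Kronecker quiver, with all six spaces one-dimensional. There are three choices for each $X_v$, and we get
$$|\Rep_\alpha(B\otimes kQ)|=q^{3n}+4(q-1)q^{2n}+(q-1)^2(3q^{2n}+q^n).$$
\end{example}

\section{Reduction to Complexes}\label{S:red}

In this section $B$ has no brick of dimension $3$. Let $\mf r$ be its radical, and put
$$\mf m=\bigoplus_be_b\mf re_b,\qquad J=\mf m+\mf r^2,\qquad B'=B/J.$$
The algebra $B'$ has radical square zero, and its quiver $\Gamma'$ is $\Gamma$ with the loops removed.

\begin{lemma}\label{L:J}
We have $J=\mf mB=B\mf m$, and $B'$ is an algebra of complexes.
\end{lemma}

\begin{proof}
The module $e_bB/e_b\mf mB$ is pointed at $b$. Its dimension is at most $2$, since otherwise it has a pointed quotient of dimension $3$. So it is killed by $\mf r^2$. It has dimension at most one at each vertex, so it is also killed by $\mf m$. Hence $e_bJ=e_b\mf mB$ and $\dim e_bB'\le2$. Thus $J=\mf mB$, and at most one arrow of $\Gamma'$ starts at $b$. Duality preserves bricks, so the same argument applies to left modules.
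\end{proof}

A central nilpotent element kills every brick; compare \cite{EJR}. The ideal $J$ need not be generated by central elements, but for stable modules Lemma \ref{L:J} is enough.

\begin{lemma}\label{L:kill}
Every stable $B\otimes kQ$-module $M$ over $\br k$ satisfies $MJ=0$.
\end{lemma}

\begin{proof}
We extend scalars to $\br k$, and normalize the weight so that $\sigma(M)=0$. Let $\mc T$ be the class of modules all of whose quotients have $\sigma\ge0$. It contains $M$ and is closed under quotients and extensions. We claim that $T_l=MJ^l/MJ^{l+1}$ lies in $\mc T$ for all $l\geq0$. Granting this, $\sigma(MJ)=\sum_{l\ge1}\sigma(T_l)\ge0$. Since $MJ\ne M$, stability forces $MJ=0$.

The claim is clear for $l=0$. Consider the $B'$-bimodule $N=J/J^2$, with components $N_{bc}=e_bNe_c$. By Lemma \ref{L:J}, $\bigoplus_bN_{bb}$ generates $N$ on either side. So $N_{bb}\,a=N_{bc}=a\,N_{cc}$ for every arrow $a:b\to c$ of $\Gamma'$. Choose a finite-dimensional space $U$ with surjections $p_b:U\to N_{bb}$ for all $b$. Two surjections $U\to N_{bc}$ differ by an automorphism of $U$. Hence there are $\phi_a\in\GL(U)$ with
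\begin{equation}\label{eq:phi}
p_b(u)\,a=a\,p_c(\phi_au)\qquad(u\in U).
\end{equation}

Make $T_l\otimes U$ a $B'\otimes kQ$-module as follows. An arrow $a$ of $\Gamma'$ acts by $a\otimes\phi_a$, while the idempotents and the arrows of $Q$ act on the first factor. Define
$$T_l\otimes U\to T_{l+1},\qquad m\otimes u\mapsto m\,p_b(u)\quad(m\in T_le_b).$$
This is a homomorphism by \eqref{eq:phi}. It is onto because $T_{l+1}=T_lN=\sum_bT_lN_{bb}$.

There are complete flags in $U$, one for each vertex of $\Gamma'$, which the $\phi_a$ carry to one another. On a path, transport any flag from the first vertex. On a cycle, transport a flag fixed by the product of the $\phi_a$ around it. These flags filter $T_l\otimes U$ by submodules. Each factor is $T_l$ with the arrows of $\Gamma'$ rescaled by nonzero scalars, and rescaling does not change the submodules. So $T_l\in\mc T$ implies $T_l\otimes U\in\mc T$, and hence $T_{l+1}\in\mc T$.
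\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
By Lemma \ref{L:kill}, the algebras $B\otimes kQ$ and $B'\otimes kQ$ have the same stable modules over $\br k$. So $|\Mod_\alpha^\mu(B\otimes kQ)|=|\Mod_\alpha^\mu(B'\otimes kQ)|$. Now apply Theorems \ref{T:cx} and \ref{T:F}.
\end{proof}

\section{Three Flags}\label{S:three}

For three flag types of $Q$ with the same sum, put
$$t_Q(\ba^1,\ba^2,\ba^3)=\sum_R\frac{|\Fl_{\ba^1}(R)|\,|\Fl_{\ba^2}(R)|\,|\Fl_{\ba^3}(R)|}{|\Aut R|},$$
where $R$ runs over the classes of representations of $Q$. We shall show that these counts are universal. We first recall the von Staudt construction behind Mn\"ev's theorem \cite{Mn,BB}. The {\em rank function} of a tuple of points of $\mb P^2$ records the dimension of the linear span of each subtuple.

\begin{lemma}\label{L:Staudt}
Let $Z$ be an affine scheme of finite type over the prime field. For some $m$, the count $|\PGL_3||Z|$ is the number of spanning $m$-tuples in $\mb P^2$ whose rank function lies in a certain fixed set.
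\end{lemma}

\begin{proof}
After adding variables for intermediate results, $Z$ is defined by equations of the forms $x_i=1$, $x_i+x_j=x_l$ and $x_ix_j=x_l$. Take non-collinear points $o,v,w$, a third point $u$ on the line $ow$, and a third point $d$ on $vw$. The group $\PGL_3$ acts simply transitively on these choices, so we may assume
$$o=(0:0:1),\ \ v=(1:0:0),\ \ w=(0:1:0),\ \ u=(0:1:1),\ \ d=(1:-1:0).$$
For each variable take a point $p_i=(x_i:0:1)$ on $ov$ other than $v$. Add the points
\begin{gather*}
p_i'=p_iw\cap uv=(x_i:1:1),\qquad p_i''=p_id\cap ow=(0:x_i:1),\\
d_i=p_iu\cap vw=(x_i:-1:0).
\end{gather*}
For every value of $x_i$, each of them is the intersection of two distinct lines. Now $x_i=1$ means $d_i=d$. The equation $x_i+x_j=x_l$ means that $p_i',d_j,p_l$ are collinear, and $x_ix_j=x_l$ means that $p_i'',d_j,p_l$ are collinear. All conditions used are conditions on ranks.
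\end{proof}

Let $\Sigma_m$ be the star quiver with a center $0$, a leaf for each nonempty subset $T\subset\{1,\dots,m\}$, and an arrow $0\to T$ for each leaf.

\begin{proposition}\label{P:three}
The counts $t_{\Sigma_m}(\ba^1,\ba^2,\ba^3)$, for all $m$ and all flag types, are universal, with $Y$ a point.
\end{proposition}

\begin{proof}
Let $\mc V$ be their $\Lambda$-span. For $1\le e\le m$, let $X_e$ be the representation with $K$ at $0$ and at each leaf $T\ni e$, with identity maps, and zero elsewhere. Put $X=\bigoplus_eX_e$. We use two flags to single out $X$, and the third to count its subrepresentations.

Let $R$ have dimension $\br{X_e}$, and let $H$ be a set of leaves in its support. The arrows to $H$ vanish if and only if $R$ has a subrepresentation that is zero on $H$ and full elsewhere. By inclusion--exclusion, $[X_e]\in\mc C(k\Sigma_m)$. So $f=[X_m]\cdots[X_1]$ and $g=[X_1]\cdots[X_m]$ lie in $\mc C(k\Sigma_m)$.

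We claim that $f(R)g(R)$ is $1$ for $R\cong X$ and $0$ otherwise. Suppose $f(R)g(R)\ne0$. Any representation $F$ filtered by the $X_e$ is generated by $F(0)$, and the map $F(0)\to\bigoplus_eF(\{e\})$ is bijective. In particular $R(0)$ is canonically a sum of lines $\ell_e$. A subrepresentation filtered by some of the $X_e$ is generated by the corresponding $\ell_e$. So both filtrations of $R$ are unique. Let $F_e$ be the term with factors $X_1,\dots,X_e$ in the first, and $G_e$ the term with factors $X_m,\dots,X_e$ in the second. Then $F_{e-1}+G_e=R$, and the sum is direct by dimension. Thus $F_e=F_{e-1}\oplus(F_e\cap G_e)$ for all $e$, and $R\cong X$. Since $X$ has both filtrations, the claim follows.

An automorphism of $X$ just rescales the lines $\ell_e$, so $|\Aut X|=(q-1)^m$. Therefore
$$|\Gr_\gamma(X)|=(q-1)^m\sum_R\frac{f(R)\,g(R)\,|\Gr_\gamma(R)|}{|\Aut R|}\in\mc V.$$
The arrows of $X$ are the projections $\pi_T:K^m\to K^T$. Let $n_\rho$ count the $3$-dimensional subspaces $U\subset K^m$ with $\dim\pi_T(U)=\rho(T)$ for all $T$. For $\gamma(0)=3$ we have, with Gaussian binomial coefficients,
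$$|\Gr_\gamma(X)|=\sum_{\rho\le\gamma}n_\rho\prod_T\qbin{|T|-\rho(T)}{\gamma(T)-\rho(T)}.$$
This system is unitriangular, so $n_\rho\in\mc V$. If $\rho$ is $1$ on singletons, the number of spanning $m$-tuples in $\mb P^2$ with rank function $\rho$ is $n_\rho|\GL_3|/(q-1)^m$. By Lemma \ref{L:Staudt}, $|Z|\in\mc V$ for affine $Z$. The general case follows by stratifying $Z$.
\end{proof}

\begin{remark}
The same lemma answers \cite[Question 5.6]{F2}. Take the quiver with vertices the elements $e$ and the nonempty subsets $T$, and an arrow $e\to T$ for $e\in T$. Let $E$ have $k$ at every vertex, with identity maps. Each $\Gr_\gamma(E)$ is empty or a point. But the $|\Gr_\gamma(3E)|$ with all $\gamma(e)=1$ are related unitriangularly to the numbers of $m$-tuples in $\mb P^2$ with given rank function. So for some $m$, $E$ is polynomial-count but not add-polynomial-count.
\end{remark}

\section{Flags from Stability}\label{S:stab}

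The identity \eqref{eq:HN} expresses semistability through flags. In this section we go in the other direction, at the cost of enlarging the quiver.

Let $I$ be a nonempty finite set. A {\em lattice} is a family $\mc L$ of subsets of $I$ which contains $\emptyset$ and $I$ and is closed under union and intersection. For $\theta\in\mb R^I$ write $\theta(C)=\sum_{i\in C}\theta_i$. We call $\theta$ {\em generic} if it is integral and $\theta(C)\ne0$ for all $C\ne\emptyset$. A lattice is {\em $\theta$-stable} if $\theta(C)<\theta(I)$ for all its members $C\neq I$. The next lemma is an instance of the fact that polarity of cones is a valuation \cite[Chapter IV]{Bv}.

\begin{lemma}\label{L:cone}
Let $\mc F$ be a chain of subsets of $I$. As a function of the lattice $\mc L$, $\one(\mc F\subset\mc L)$ is an integral combination of functions $\one(\mc L\text{ is $\theta$-stable})$ with $\theta$ generic.
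\end{lemma}

\begin{proof}
We may assume $\emptyset\in\mc F$. Let $\mc F'$ and $\mc L'$ be the families of complements. So $\mc L$ is $\theta$-stable when $\theta$ is positive on the nonempty members of $\mc L'$. Identify subsets with their indicator vectors, and put $\xi=\sum_{D\in\mc F'}D$.

We claim that $\mc F'\subset\mc L'$ if and only if $\xi$ lies in the convex cone spanned by $\mc L'$. One direction is clear. Suppose $\xi$ is in the cone, and let $D\in\mc F'$. For $i\in D$ and $j\notin D$ we have $\xi_i>\xi_j$, so some $D_{ij}\in\mc L'$ contains $i$ but not $j$. Then $D=\bigcup_{i\in D}\bigcap_{j\notin D}D_{ij}\in\mc L'$.

By separation, $\mc F\not\subset\mc L$ if and only if the open convex set
$$O=\{\theta\mid\theta\cdot\xi<0,\ \mc L\text{ is $\theta$-stable}\}$$
is nonempty. (Add a small positive multiple of $(1,\dots,1)$ to a separating functional.) The set $O$ is a union of relatively open faces $F$ of the arrangement formed by $\xi^\perp$ and all $D^\perp$, $\emptyset\ne D\subset I$. This arrangement does not depend on $\mc L$. Choose a rational point $\theta_F$ in each face. The Euler characteristic with compact support gives
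$$\one(O\ne\emptyset)=\sum_{F:\ \theta_F\cdot\xi<0}(-1)^{\operatorname{codim}F}\,\one(\mc L\text{ is $\theta_F$-stable}).$$
Subtracting a small positive rational multiple of $(1,\dots,1)$ from $\theta_F$ and rescaling makes it generic, without changing the subsets on which it is positive. Finally, the constant function $1$ comes from $\theta=(1,\dots,1)$.
\end{proof}

Let $A$ be an algebra with an acyclic quiver. A {\em free enlargement} $A'$ of $A$ is obtained by adding new vertices, and new arrows that end at new vertices, with no oriented cycles and no new relations. Let $\mc M(B,A)$ be the $\Lambda$-span of all $|\Mod_{\alpha'}^\mu(B\otimes A')|$, where $A'$ is a free enlargement and $\mu$ is coprime to $\alpha'$.

We fix the following data.
\begin{itemize}
\item A quiver $\Delta$ whose underlying graph is a tree. For each $z\in\Delta_0$, a dimension vector $\omega_z$ of $B$ and a base point $b_z\in\Gamma_0$ with $\omega_z(b_z)=1$.
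\item A nonzero dimension vector $\alpha$ of $B\otimes A$. A set $I=\bigsqcup_vI_v$, where $v$ runs over the vertices of $A$ and $|I_v|=\sum_b\alpha(b,v)$. A map $i\mapsto z(i)$ from $I$ to $\Delta_0$.
\end{itemize}
Let $Y\subset\Rep_\omega(B\otimes k\Delta)$ be the open set of those $W$ for which each $W_z$ is pointed at $b_z$ and each arrow of $\Delta$ is nonzero.

\begin{definition}
A {\em marked module} consists of $W\in Y$, $M\in\Rep_\alpha(B\otimes A)$, and maps $\lambda_i\in\Hom_B(M_v,W_{z(i)})$ for $i\in I_v$, such that
\begin{equation}\label{eq:Hall}
\dim L\le|\supp L|\quad\text{for every $v$ and every $B$-submodule }L\subset M_v.
\end{equation}
Here $\supp L=\{i\in I_v\mid\lambda_i(L)\ne0\}$. A subset $C\subset I$ is {\em closed} if there is a $B\otimes A$-submodule $L\subset M$ with $\dim L=|C|$ and $\supp L_v\subset C$ for all $v$.
\end{definition}

The closed sets form a lattice. Indeed, if $L,L'$ belong to $C,C'$, then \eqref{eq:Hall} gives $\dim(L\cap L')\le|C\cap C'|$ and $\dim(L+L')\le|C\cup C'|$. The sum of these inequalities is an equality, so both are.

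\begin{proposition}\label{P:marked}
Fix a chain $\mc F$ of subsets of $I$ and integers $d_z$. Consider the marked modules for which all members of $\mc F$ are closed and $\sum_v\dim\Hom_B(M_v,W_z)=d_z$ for all $z\in\Delta_0$. Their number lies in $\mc M(B,A)$.
\end{proposition}

\begin{proof}
We enlarge $A$ by the vertices $I\sqcup\Delta_0$. The new arrows are those of $\Delta$, one arrow $v\to i$ for each $i\in I_v$, $n$ arrows $i\to z(i)$ for each $i$, and $n_z$ arrows $v\to z$ for all $v$ and $z$. Give $i$ the dimension vector and base point of $z(i)$. Together with $\alpha$ and $\omega$ this defines $\alpha'$. For a new vertex $u$, let $\epsilon_u=\epsilon_u(L)$ be the dimension of $L_u$ at its base point. Fix $z_0\in\Delta_0$ and a generic $\theta$, and define weights
\begin{align*}
\sigma_2(L)&=\sum_{u\in I\sqcup\Delta_0}\big(|\omega_u|\,\epsilon_u-\dim L_u\big),\\
\sigma_1(L)&=\sum_v\dim L_v-\sum_{i\in I}\epsilon_i+\sum_{a\in\Delta_1}(\epsilon_{ta}-\epsilon_{ha}),\\
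\sigma_0(L)&=\sum_{i\in I}\theta_i\epsilon_i-\theta(I)\,\epsilon_{z_0}.
\end{align*}
All three vanish on $\alpha'$. Let $\sigma=N^2\sigma_2+N\sigma_1+\sigma_0$. We take $N$ so large that on dimension vectors $\le\alpha'$, the sign of $\sigma$ is that of the first nonzero term of $\sigma_2,\sigma_1,\sigma_0$. This choice is independent of $n$ and the $n_z$.

{\em Step 1: the semistable modules.} Let $M$ be an $\alpha'$-dimensional $B\otimes A'$-module, over any extension of $k$. If $M$ is semistable, it has the following properties.

(a) {\em $M_u$ is pointed at $b_u$ for each new vertex $u$.} Otherwise let $L_u$ be generated by $M_ue_{b_u}$. Let $L$ be full at the other vertices reachable from $u$, and zero elsewhere. Then $\sigma_2(L)>0$.

(b) {\em Each arrow $a$ of $\Delta$ is nonzero.} Otherwise let $L$ be full on the component of $\Delta\setminus a$ containing $ta$, and zero elsewhere. Then $\sigma_2(L)=0$ and $\sigma_1(L)=1$.

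(c) {\em The maps $M_v\to M_i$ satisfy \eqref{eq:Hall}.} Suppose $L_v$ violates it. Let $L$ be full on $\supp L_v$, on $\Delta_0$, and on $\{v'\}\cup I_{v'}$ for each old vertex $v'\ne v$ reachable from $v$. Let it be zero elsewhere. Then $\sigma_2(L)=0$ and $\sigma_1(L)=\dim L_v-|\supp L_v|>0$.

Now assume (a)--(c), and let $L\subset M$ be a submodule. By (a) we have $\sigma_2(L)\le0$, with equality exactly when $L_u$ is zero or full at each new vertex. In that case put $C=\{i\mid\epsilon_i=1\}$. By (b) and (c) we have $\sigma_1(L)\le0$, with equality exactly when $\sum_v\dim L_v=|C|$ and the $\epsilon_z$ have a common value $\zeta\in\{0,1\}$. In that case $C$ is closed with respect to the maps $M_v\to M_i$, and
\begin{equation}\label{eq:s0}
\sigma(L)=\theta(C)-\zeta\,\theta(I).
\end{equation}
Every closed set occurs in this way with $\zeta=1$.

Since $\theta$ is generic, \eqref{eq:s0} vanishes only for $L=0$ and $L=M$. So every semistable module is stable. Some entry of $\alpha'$ is $1$, so we can perturb $\sigma$ to a weight coprime to $\alpha'$ with the same semistable locus. By \eqref{eq:coprime}, the number of semistable points lies in $\mc M(B,A)$.

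{\em Step 2: varying $n$.} Let $H$ be the set of $i\in I$ for which some arrow $i\to z(i)$ is nonzero. By Step 1, semistability depends on these arrows only through $H$. Under (a), the space $\Hom_B(M_i,M_{z(i)})$ is a line if $M_i\cong M_{z(i)}$, and zero otherwise. So the number of semistable points is $\sum_H(q^n-1)^{|H|}c_H$, where $c_H$ counts the choices of all the remaining data and is independent of $n$. Taking $n=1,\dots,|I|+1$ and inverting a Vandermonde matrix, we get $c_I\in\mc M(B,A)$.

{\em Step 3: varying the $n_z$.} When $H=I$, the value $\zeta=0$ forces $C=\emptyset$. So, given (a)--(c), semistability means that the lattice of closed sets is $\theta$-stable. This puts no condition on the arrows $v\to z$. Moreover $M_i$ can be any point in the orbit of $M_{z(i)}$, which has $|\GL_{\omega_i}|/(q-1)$ points. Hence, up to a unit of $\Lambda$, $c_I$ is the sum of
$$\prod_z\prod_v|\Hom_B(M_v,W_z)|^{n_z}$$
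over the marked modules with $\theta$-stable lattice. A Vandermonde inversion in each $n_z$ isolates those with the given $d_z$. Lemma \ref{L:cone} finishes the proof.
\end{proof}

\begin{corollary}\label{C:converse}
If $B=k$ or $B=kA_2$, then every $|\Frep_\ba(B\otimes A)|$ lies in $\mc M(B,A)$.
\end{corollary}

\begin{proof}
We let the $W_z$ be the indecomposable injective $B$-modules. For $B=k$, the tree $\Delta$ is a point. For $A_2=(1\to2)$ it is $z_2\to z_1$, with $\omega_{z_2}=(1,1)$, $\omega_{z_1}=(1,0)$ and both base points $1$. In either case $|Y|$ is a unit, and $\Hom_B(M_v,W_{z_b})=(M_ve_b)^*$. Let $I_v$ have $\alpha(b,v)$ elements over $z_b$.

Then \eqref{eq:Hall} says that the $\lambda_i$ form a basis of each $(M_ve_b)^*$. This is clearly sufficient. For necessity, apply \eqref{eq:Hall} to the common kernel at the sink of $\Gamma$, and for $A_2$ also to the sum of $M_ve_2$ and the common kernel in $M_ve_1$. A set is closed if and only if its coordinate subspace is a submodule. So for a chain whose coordinate flag has type $\ba$, the number of marked modules, summed over the $d_z$, is $|Y||P_\ba||\Frep_\ba(B\otimes A)|$.
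\end{proof}

\begin{remark}
Free enlargements preserve the F-polynomial-count property, since each new $\Frep$ variety is a vector bundle over the product of an old one with flag varieties. So Theorem \ref{T:F} has a converse. An algebra with an acyclic quiver is F-polynomial-count if and only if all GIT quotients of all its free enlargements are polynomial-count.
\end{remark}

\section{Bricks of Dimension Three}\label{S:brick}

\begin{lemma}\label{L:pointed}
If $V$ is a brick of dimension $3$, then $V$ or its dual is pointed.
\end{lemma}

\begin{proof}
The socle of $V$ lies in its radical, so the top or the socle is simple. After dualizing if necessary, the top is $S_b$. As $V$ is a brick, $S_b$ does not occur in the socle. So if $V$ is not pointed, it is uniserial with factors $S_b,S_b,S_c$ from the top, where $c\ne b$. Then its dual is pointed at $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
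Duality identifies the GIT quotients of $B\otimes kQ$ with those of $B^{\rm op}\otimes kQ^{\rm op}$. So we may assume that $B$ has a $3$-dimensional module $V$ pointed at $b$. Choose a composition series $0=V^0\subset V^1\subset V^2\subset V^3=V$, with successive factors $S_{c_1},S_{c_2},S_b$. Note that $c_1,c_2\ne b$. Let $\Delta$ be the tree with arrows
$$z_1\to z_2\to z_3,\qquad y_1\to z_1,\qquad y_2\to z_2.$$
Give $z_j$ the dimension vector of $V/V^{j-1}$ and the base point $b$. Give $y_j$ the dimension vector of $S_{c_j}$ and the base point $c_j$. The natural maps between these modules define a $k$-point of $Y$. At any point $W$ of $Y$, the arrows $z_1\to z_2\to z_3$ are onto. So from now on we may write $V=W_{z_1}$ and $W_{z_j}=V/V^{j-1}$ for an arbitrary $W$.

Let $A=k\Sigma_m$, and let $\ba^1,\ba^2,\ba^3$ be flag types of $\Sigma_m$ with sum $\beta\neq0$. Let $\alpha$ be $\beta(v)\br V$ at $v$. Let $I=I^1\sqcup I^2\sqcup I^3$, where $I^j$ lies over $z_j$ and has $\beta(v)$ elements in $I_v$. We count the marked modules with $d_{y_1}=d_{y_2}=0$ and $d_{z_1}=|\beta|$, the other $d_z$ being arbitrary.

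{\em The module $M$.} The conditions at $y_1,y_2$ say that each $M_v$ is generated by $M_ve_b$. Then $\Hom_B(M_v,V)$ embeds in $(M_ve_b)^*$, so its dimension is at most $\beta(v)$. The condition at $z_1$ forces equality for all $v$. This gives a map $M_v\to\beta(v)V$ which is bijective at $b$. It is onto, and hence an isomorphism by dimension. As $V$ is a brick, our conditions say exactly that $M\cong V\otimes R$ for a $\beta$-dimensional representation $R$ of $\Sigma_m$. Moreover the functor $R\mapsto V\otimes R$ is fully faithful.

{\em The marking.} For $i\in I^j\cap I_v$ we have $\lambda_i=\pi_j\otimes\ell_i$, where $\pi_j:V\to V/V^{j-1}$ is the projection and $\ell_i\in R_v^*$. We claim that \eqref{eq:Hall} holds if and only if, for all $j$ and $v$, these $\ell_i$ form a basis of $R_v^*$.

Let $U$ be their common kernel. The submodule $V^{j-1}\otimes R_v+V^j\otimes U$ has dimension $(j-1)\beta(v)+\dim U$, and its support lies in $I^{<j}:=\bigcup_{l<j}I^l$. So \eqref{eq:Hall} forces $U=0$. Conversely, suppose we have bases, and let $L\subset M_v$ be a $B$-submodule. Let $L^j\subset R_v$ be its $j$-th graded piece for the filtration $V^\bullet\otimes R_v$. At least $\dim L^j$ of the $\ell_i$ with $i\in I^j\cap I_v$ are nonzero on $L^j$, and these $i$ lie in $\supp L$. Summing over $j$ gives \eqref{eq:Hall}.

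{\em The closed sets.} For $C\subset I^j$, let $R(C)\subset R$ be the coordinate subspace cut out by the $\ell_i$ with $i\in I^j\setminus C$. The common kernel of the $\lambda_i$ with $i\notin I^{<j}\cup C$ is
$$V^{j-1}\otimes R+V^j\otimes R(C),$$
and its dimension is $|I^{<j}\cup C|$. So $I^{<j}\cup C$ is closed if and only if $R(C)$ is a subrepresentation.

For each $j$, choose a chain of subsets $C\subset I^j$ whose coordinate flag has type $\ba^j$. The sets $I^{<j}\cup C$, for all three $j$, form a single chain $\mc F$. Its members are closed exactly when the three coordinate flags consist of subrepresentations. Each flag of type $\ba^j$ is the coordinate flag of $|P_{\ba^j}|$ bases. So Proposition \ref{P:marked} gives
$$|Y|\,|\GL_\alpha|\,|P_{\ba^1}||P_{\ba^2}||P_{\ba^3}|\;t_{\Sigma_m}(\ba^1,\ba^2,\ba^3)\in\mc M(B,k\Sigma_m).$$
The variety $Y$ does not depend on $m$ or the flag types. A free enlargement of $k\Sigma_m$ is the path algebra of an acyclic quiver. The theorem now follows from Proposition \ref{P:three}.
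\end{proof}

\section{One-point Extensions}\label{S:ext}

A module over $kQ[E]$ consists of a vector space $V$, a representation $M$ of $Q$, and a homomorphism $V\otimes E\to M$.

\begin{example}\label{ex:fail}
Let $Q=(1\to2)$ and $E=S_1$. Then $kQ[E]$ is given by $\bullet\xrightarrow{a}1\xrightarrow{b}2$ with $ab=0$. Take flags with submodule of dimension $(0,0,1)$ and quotient of dimension $(1,1,0)$. The $\Frep$ variety is $\{ab=0\}\subset\mb A^2$, which has $2q-1$ points. The fibre bundle described in \cite[Lemma 4.1]{F2} would be all of $\mb A^2$. The discrepancy arises because a map from $E$ to a quotient of $M$ need not lift to $M$.
\end{example}

Let $N_1\subset\dots\subset N_s=N$ be a chain of representations of $Q$. For a flag type $\bb=(\beta_i)$, put
$$H_\bb(N_\bullet)=\sum_{M_\bullet}|\Hom(N_\bullet,M_\bullet)|\,/\,|\Aut M_\bullet|,$$
summed over the classes of filtered representations of type $\bb$. For $\bc=(\gamma_i)$, let $\Fl^\bc(N_\bullet)$ be the variety of chains of subrepresentations $U_0\subset\dots\subset U_s=N$ with $N_i\subset U_i$ and $U_i/U_{i-1}$ of dimension $\gamma_i$ for $i\geq 1$. The case $s=1$ of the next lemma is \cite[Lemma 5.1]{F2}.

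\begin{lemma}\label{L:Hom}
Writing $\bd=(\delta_i)$, we have
$$H_\bb(N_\bullet)=\sum_{\bc+\bd=\bb}q^{-\sum_{i\le j}\langle\delta_j,\gamma_i\rangle}\,r_\bd(kQ)\,|\Fl^\bc(N_\bullet)|,$$
where $r_\bd(kQ)=q^{\sum_{i\le j}\sum_a\delta_j(ta)\delta_i(ha)}/|P_\bd|$. This is a unitriangular system over $\Lambda$, and its coefficients do not depend on $N_\bullet$.
\end{lemma}

\begin{proof}
Fix a flag $M_\bullet$ of graded vector spaces of type $\bb$. Then $|P_\bb|H_\bb(N_\bullet)$ counts the pairs of a representation preserving this flag and a filtered homomorphism $f:N\to M$. We sort them by the chain $U_i=f^{-1}(M_i)$, which lies in some $\Fl^\bc(N_\bullet)$ with $\bc\le\bb$. The graded linear maps $f$ with a given chain form one $P_\bb$-orbit. Its stabilizer has order $|P_\bd|\,q^{\sum_{i\le j}\sum_v\delta_j(v)\gamma_i(v)}$. Given $f$, the arrows are determined on $\Img f$. On a complement compatible with the flag they are arbitrary filtered maps, which gives $q^{\sum_{i\le j}\sum_a\delta_j(ta)\beta_i(ha)}$ choices. Multiplying these numbers gives the formula.
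\end{proof}

For $\mathbf n=(n_1,\dots,n_s)$, let $E^{\mathbf n}_\bullet$ be the chain of the direct summands $(n_1+\dots+n_i)E$. For the flag type $\ba=((n_i,\beta_i))_i$ of $kQ[E]$, the definitions give
\begin{equation}\label{eq:ext}
r_\ba(kQ[E])=H_\bb(E^{\mathbf n}_\bullet)\,/\,|P_{\mathbf n}|.
\end{equation}
Together with Lemma \ref{L:Hom}, this proves the following.

\begin{corollary}\label{C:flag}
The algebra $kQ[E]$ is F-polynomial-count if and only if all $\Fl^\bc(E^{\mathbf n}_\bullet)$ are polynomial-count. All $\Rep_\alpha(kQ[E])$ are polynomial-count if and only if $E$ is add-polynomial-count.
\end{corollary}

The second statement is the case $s=1$, and is \cite[Corollary 5.4]{F2}. The next lemma is well known; compare \cite[Section 5]{F1}.

\begin{lemma}\label{L:rigid}
If $Q$ is acyclic and $E$ is rigid, then $[E]\in\mc C(kQ)$ and $|\Aut E|\in\Lambda$.
\end{lemma}

\begin{proof}
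By \cite[Section 4]{HR} we can write $E=\bigoplus_{i=1}^ln_iE_i$, where each $\End E_i$ is a division ring and $\Hom(E_i,E_j)=0$ for $i<j$. A rigid representation is determined by its dimension vector, so $E_i$ cannot split into distinct Galois conjugates over $\br k$. Hence $\End E_i=k$ and $|\Aut E|\in\Lambda$. By rigidity and the ordering, $[E]=[n_lE_l]\cdots[n_1E_1]$. So it suffices to treat $nE$ for a rigid brick $E$.

For $0\ne L\subsetneq E$ we have $\Hom(E,L)=0$, $\Ext^1(L,E)=0$ and $\Hom(L,E)\ne0$. So $E$ is absolutely stable for Schofield's weight $\sigma=\langle\br E,-\rangle-\langle-,\br E\rangle$ \cite{Sc}. The orbit of $nE$ is dense, so the GIT quotient in dimension $n\br E$ is a point. Every semistable representation of this dimension is therefore an iterated extension of $E$, and so is $nE$. Thus $[nE]=\chi^\mu_{n\br E}\in\mc C(kQ)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ext}(1)]
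The first statement follows from \eqref{eq:ext}, Lemma \ref{L:Hom} and Section \ref{S:HN}. Let $E$ be rigid, and write $kA_2\otimes kQ$-modules as $N\to M$. By Lemma \ref{L:rigid}, the product
$$[n_sE\to0]\,\chi_{(0,\beta_s)}\cdots[n_1E\to0]\,\chi_{(0,\beta_1)}$$
lies in $\mc C(kA_2\otimes kQ)$. By Theorem \ref{T:cx} its integral lies in $\Lambda$. This integral counts filtered maps $N_\bullet\to M_\bullet$, where $M_\bullet$ has type $\bb$ and $N_i/N_{i-1}\cong n_iE$. Rigidity gives $N_\bullet\cong E^{\mathbf n}_\bullet$, so the integral is $H_\bb(E^{\mathbf n}_\bullet)/|\Aut E^{\mathbf n}_\bullet|$. The denominator is a power of $q$ times $\prod_i|\Aut n_iE|$. Hence $H_\bb(E^{\mathbf n}_\bullet)\in\Lambda$, and we conclude by \eqref{eq:ext} and Theorem \ref{T:F}.
\end{proof}

An algebra with an acyclic quiver has the form $kQ[E]$ exactly when its relations can be chosen to start at a single source. Then $Q$ is the quiver without that source, and $E$ is the radical of the projective module at the source. A minimal set of relations is the matrix of a resolution $0\to P^1\xrightarrow{D}P^0\to E\to0$ \cite[Section 3]{F2}.

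\begin{lemma}\label{L:free}
For acyclic $Q$, every free enlargement of $kQ[E]$ has the form $kQ'[E']$. If $E$ is rigid or add-polynomial-count, then so is $E'$.
\end{lemma}

\begin{proof}
The source and the relations are unchanged, which gives the first claim. The module $E'$ is presented by the same matrix $D$, with projectives at new vertices added to $P^0$. No path leads from a new vertex to an old one, so $E'$ restricts to $E$ on $Q$. Thus $\Ext^1(E',E')$ embeds in the cokernel of $\Hom(D,E')$, which is $\Ext^1(E,E)$. Finally, a free enlargement multiplies the representation varieties by affine spaces, so Corollary \ref{C:flag} gives the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ext}(2) and (3)]
Let $C_m=k(1\leftarrow0\to2)\otimes k\Sigma_m$. Its modules are the diagrams $M\leftarrow R\to M'$ of representations of $\Sigma_m$. Consider flags which first fill $M$ with type $\bb$, then $M'$ with type $\bb'$, and then $R$ with type $\ba$. The corresponding count $r(C_m)$ is
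$$\sum_R\frac{|\Fl_\ba(R)|\,H_\bb(R_\bullet)\,H_{\bb'}(R_\bullet)}{|\Aut R|},$$
where $R_\bullet$ is the chain $0=\dots=0\subset R$. If $\bc$ has sum $\br R$, then $\Fl^\bc(R_\bullet)=\Fl_\bc(R)$. Inverting Lemma \ref{L:Hom} twice, we find every $t_{\Sigma_m}(\ba,\bc,\bc')$ in the $\Lambda$-span of these counts. By Proposition \ref{P:three}, the $\Frep$ varieties of the algebras $C_m$ are universal.

(2) All commutativity relations of $C_m$ start at the source $(0,0)$, so $C_m=kQ[E]$. The quiver $1\leftarrow0\to2$ has six indecomposable representations. They are bricks, and the dimensions of their Hom spaces do not depend on the field. So \eqref{eq:vertexwise} with $s=1$ shows that all $\Rep_\alpha(C_m)$ are polynomial-count. Hence $E$ is add-polynomial-count. By Corollary \ref{C:converse} with $B=k$, the coprime quotients of the free enlargements of the $C_m$ are universal. Now apply Lemma \ref{L:free}.

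(3) The algebra $A=kA_2\otimes k\Sigma_m$ also has the form $kQ[E]$. This time $Q$ is a tree, and $E$ has $k$ at every vertex with identity maps. So $E$ is a brick with $\langle\br E,\br E\rangle=1$, and it is rigid. The $kA_2\otimes A$-modules are the commutative squares of representations of $\Sigma_m$. Those with zero at the last corner are the $C_m$-modules. So the $\Frep$ varieties of the algebras $kA_2\otimes A$ are universal. Now apply Corollary \ref{C:converse} with $B=kA_2$, and Lemma \ref{L:free}.
\end{proof}

\begin{remark}
For some $m$, the algebra $C_m$ has polynomial-count representation varieties but is not F-polynomial-count. So these two properties, whose equivalence was suspected in \cite[Section 2]{F2}, are different.
\end{remark}

\end{document}
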